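\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\MES}{\mathrm{MES}}

\begin{document}

\title{A short proof of a best of both worlds theorem\\ for subadditive valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider fair allocation of indivisible goods among $n$ equally entitled agents whose valuations are subadditive. Feige recently showed how to randomize any algorithm that guarantees a $\rho$ fraction of the maximin share (MMS), so that this guarantee is kept ex-post, and every agent also receives ex-ante a $\min[\frac{\rho}{2+\rho},\frac14]$ fraction of her maximum expectation share (MES). We give a short proof of this theorem, for the same randomized algorithm. It rests on one inequality: the MES of an agent is at most twice her MMS plus the average value of her $n$ best items. The proof also shows that the cap of $\frac14$ is not needed, and determines the exact blackbox guarantee of the transformation for every $n \ge 2$ and every $\rho$.
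\end{abstract}

\section{Introduction}

When indivisible goods are divided by lottery, an agent may care both about what she is sure to get and about what she gets on average. Guarantees of the first kind are called {\em ex-post}, those of the second kind are called {\em ex-ante}, and results that provide both are known as {\em best of both worlds} results~\cite{FSV20}.

We work with a set $\items$ of $m$ items and a set $\agents$ of $n$ equally entitled agents. An allocation partitions $\items$ into $n$ possibly empty bundles, one per agent. Agent $i$ has a valuation $v_i : 2^{\items} \to \mathbb{R}$, which is monotone and satisfies $v_i(\emptyset)=0$. We write $v_i(e)$ for $v_i(\{e\})$. A valuation $v$ is {\em subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S$ and $T$. Subclasses of interest include additive valuations and XOS valuations (maxima of additive ones).

The ex-post benchmark is the maximin share~\cite{Budish11}, and the ex-ante benchmark is the maximum expectation share~\cite{FG25,Feige26}.

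\begin{definition}
The {\em maximin share} and the {\em maximum expectation share} of an agent with valuation $v$ are
$$\MMS(\items,v,n)=\max_{A_1,\ldots,A_n}\ \min_{j} v(A_j), \qquad
\MES(\items,v,n)=\max_{A_1,\ldots,A_n}\ \frac1n\sum_{j=1}^n v(A_j),$$
where both maxima are over the partitions of $\items$ into $n$ parts.
\end{definition}

A randomized allocation is {\em $\rho$-MMS ex-post} if in every outcome each agent receives at least $\rho$ times her MMS. It is {\em $\eta$-MES ex-ante} if the expected value of each agent is at least $\eta$ times her MES. The second property does not follow from the first for any $\eta>0$. For instance, when $m<n$ the MMS is~0, while the MES is typically positive.

\subsection{Known results}

Allocations that give all agents their full MMS need not exist, even for additive valuations~\cite{KPW18}, and for XOS valuations no ratio above $\frac12$ can be guaranteed~\cite{GHSSY22}. The best ratios that we know of are due to Li and Sun~\cite{LS26}, who prove that $\frac{5}{16}$-MMS allocations exist for XOS valuations, and that $\frac{1}{8(1+\log_2^* n)}$-MMS allocations exist for subadditive valuations. With at most four subadditive agents, $\frac12$-MMS allocations exist~\cite{CCMS25}.

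Share-based best of both worlds results were obtained for additive valuations in~\cite{BEF22}, and for XOS valuations (with the MMS as the benchmark also ex-ante) in~\cite{AMSS23}. Feige~\cite{Feige26} gave a general result for subadditive valuations. He transforms an arbitrary $\rho$-MMS algorithm ALG into the following randomized algorithm RALG, which has a parameter $\eta\ge0$. Item $e$ is called {\em large} for agent $i$ if
$$v_i(e)\ \ge\ \max[\rho\cdot \MMS(\items,v_i,n),\ \eta\cdot\MES(\items,v_i,n)].$$

\begin{enumerate}
\item The agents are visited in a uniformly random order (or in a uniformly random cyclic shift of a fixed order). If an item that is large for the visited agent is still available, she takes her most valuable available item and leaves. Otherwise she takes nothing and stays.
\item ALG allocates the set $\items'$ of unallocated items to the set $\agents'$ of agents who stayed. (If nobody stayed, these items are allocated arbitrarily.)
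\end{enumerate}

The main theorem of~\cite{Feige26} (Theorem~4 there) says that for $\eta=\min[\frac{\rho}{2+\rho},\frac14]$, RALG is $\rho$-MMS ex-post and $\eta$-MES ex-ante. Its proof, the only earlier one that we are aware of, follows the MES partition of an agent into the random instance left after the first phase. It separates the large items into two classes, bounds the welfare that survives, and applies a bundle filling lemma to the rescaled remaining instance. The resulting bound is then minimized over three parameters. The cap of $\frac14$ is used in this minimization.

\subsection{Our results}

We give a short and self-contained proof of Feige's theorem, in a slightly stronger form that has no cap on $\eta$.

\begin{theorem}
\label{thm:main}
Let $0\le\rho\le1$ and $0\le\eta\le\frac{\rho}{2+\rho}$. Consider the class of subadditive valuations, or any subclass of it, and suppose that ALG gives every agent with a valuation in the class at least $\rho$ times her MMS ex-post. Then RALG gives every such agent $i$ at least $\rho\cdot\MMS(\items,v_i,n)$ ex-post, and at least $\eta\cdot\MES(\items,v_i,n)$ ex-ante.
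\end{theorem}

As in~\cite{Feige26}, the guarantee of ALG is understood to cover the sub-instances on which RALG calls it.

Our proof does not analyse the MES or the welfare of the remaining instance. About the second phase it uses only that the agent receives $\rho$ times her {\em original} MMS. This suffices because of an inequality about the original instance (Lemma~\ref{lem:main}): whatever part of the MES is not covered by twice the MMS is covered by the average value of the agent's $n$ best items. Up to a loss that is easy to account for, the random order of the first phase gives her this average.

\begin{remark}
\label{rem:exact}
For $\rho>0$, the same proof works whenever $\eta\le\eta_n$, where
$$\eta_n=\frac{\rho n}{2n-1+(n-1)\rho}.$$
(In~\cite[Remark~5]{Feige26} this bound appears with the cap of $\frac14$.) For every $n\ge2$ and every $0<\rho\le1$, the theorem fails for all $\eta>\eta_n$.
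\end{remark}

Inserting the known ex-post ratios gives the following.

\begin{corollary}
Randomized allocations with the following guarantees exist.
\begin{itemize}
\item For XOS valuations: $\frac5{16}$-MMS ex-post and $\frac5{37}$-MES ex-ante.
\item For subadditive valuations: $\Omega(\frac{1}{\log^* n})$-MMS ex-post and $\Omega(\frac{1}{\log^* n})$-MES ex-ante.
\item For two subadditive agents: $\frac12$-MMS ex-post and $\frac27$-MES ex-ante.
\end{itemize}
\end{corollary}

\begin{proof}
For the first two items use Theorem~\ref{thm:main} with the ratios of~\cite{LS26}. For the third use Remark~\ref{rem:exact} with $n=2$ and the ratio $\rho=\frac12$ of~\cite{CCMS25}.
\end{proof}

The first two items also follow by combining~\cite{Feige26} with~\cite{LS26}. The third improves the ex-ante ratio of $\frac14$ obtained in~\cite{Feige26} for two agents.

\section{Proofs of our results}

Fix one agent, with a subadditive valuation $v$. We abbreviate $\MMS=\MMS(\items,v,n)$ and $\MES=\MES(\items,v,n)$. Let $a_1\ge a_2\ge\cdots$ be her values for the single items, with $a_k=0$ for $k>m$, and let
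$$\bar a=\frac{a_1+\cdots+a_n}{n}.$$

\subsection{An upper bound on the MES}

\begin{lemma}
\label{lem:main}
For every subadditive valuation,
$$n\cdot\MES\ \le\ (2n-1)\cdot\MMS+a_1+\cdots+a_{n-1}.$$
In particular, $\MES\le 2\cdot\MMS+\bar a$.
\end{lemma}

\begin{proof}
Call a set {\em rich} if its value is strictly larger than $\MMS$. There cannot be $n$ disjoint rich sets, as they would extend to a partition all of whose parts are worth more than $\MMS$.

Start with a partition for which $\sum_j v(A_j)=n\cdot\MES$. As long as some $A_j$ is rich, delete from it an inclusion-minimal rich subset $B$, and mark one item $e\in B$. By minimality, $v(B\setminus\{e\})\le\MMS$. So by subadditivity, the deletion lowers $\sum_j v(A_j)$ by at most $v(B)\le\MMS+v(e)$.

The deleted sets are disjoint and rich. Hence there are at most $n-1$ deletions, their marked items are distinct, and in total the sum drops by at most $(n-1)\cdot\MMS+a_1+\cdots+a_{n-1}$. At the end no $A_j$ is rich, so the sum is at most $n\cdot\MMS$.
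\end{proof}

Cutting the parts of a high welfare partition into smaller bundles is a known technique. It is used by Barman and Sundaram~\cite{BS20}, by Dobzinski, Li, Rubinstein and Vondr\'ak~\cite{DLRV24}, and in~\cite[Lemma~11]{Feige26}, on which the proof above is modelled. Feige's lemma assumes a uniform upper bound on the values of items. We instead charge each bundle the actual value of its marked item, and this lets us apply the lemma before any item has been removed.

\subsection{Analysis of the transformation}

We now prove Theorem~\ref{thm:main}. The ex-post part is standard, and is the same as in~\cite{Feige26}. The observation that the $k$th agent can pick one of her $k$ best items is also used there, for the more valuable of the two classes of large items.

\medskip

\begin{proof}
If $\rho=0$ then $\eta=0$ and there is nothing to prove, so let $\rho>0$. Let $X$ be the value that our agent receives in RALG.

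\smallskip
{\em Ex-post.} If she takes an item in the first phase, then $X\ge\rho\cdot\MMS$ because the item is large. Otherwise, let $n'=|\agents'|$. Exactly $n-n'$ items were taken, so at least $n'$ parts of her MMS partition are contained in $\items'$. Hence $\MMS(\items',v,n')\ge\MMS$, and the guarantee of ALG again gives $X\ge\rho\cdot\MMS$.

\smallskip
{\em Ex-ante.} Let $\delta=\eta\cdot\MES-\rho\cdot\MMS$. If $\delta\le0$, the ex-post guarantee suffices. So assume that $\delta>0$, in which case the large items are those of value at least $\eta\cdot\MES$. We claim that
\begin{equation}
\label{eq:position}
X\ \ge\ a_k-\delta \qquad\text{whenever the agent is $k$th in the order.}
\end{equation}
Indeed, if $a_k\ge\eta\cdot\MES$, then her $k$ best items are large and one of them is still available at her turn, so $X\ge a_k$. If $a_k<\eta\cdot\MES$, then $X\ge\rho\cdot\MMS=\eta\cdot\MES-\delta>a_k-\delta$.

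Her position $k$ is uniform in $\{1,\ldots,n\}$, so (\ref{eq:position}) and Lemma~\ref{lem:main} give
$$E[X]\ \ge\ \bar a-\delta\ \ge\ \MES-2\cdot\MMS-\delta.$$
The assumption on $\eta$ says that $1\ge\eta+\frac{2\eta}{\rho}$. Therefore
$$\MES-2\cdot\MMS\ \ge\ \eta\cdot\MES+\frac{2}{\rho}\,(\eta\cdot\MES-\rho\cdot\MMS)\ =\ \eta\cdot\MES+\frac{2\delta}{\rho}.$$
As $\frac{2\delta}{\rho}\ge\delta$, we conclude that $E[X]\ge\eta\cdot\MES$.
\end{proof}

\subsection{The exact blackbox ratio}

Here we prove Remark~\ref{rem:exact}, which is not needed for Theorem~\ref{thm:main}.

Suppose that $\eta\le\eta_n$, that is, $n\ge(n-1)\eta+\frac{(2n-1)\eta}{\rho}$. The ex-post guarantee and~(\ref{eq:position}) did not use the bound on $\eta$, and we may again assume that $\delta>0$. The first inequality of Lemma~\ref{lem:main} gives
$$\sum_{k<n}a_k\ \ge\ n\cdot\MES-(2n-1)\cdot\MMS\ \ge\ (n-1)\eta\cdot\MES+\frac{(2n-1)\delta}{\rho}.$$
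Use~(\ref{eq:position}) for the positions $k<n$, and the ex-post bound $X\ge\eta\cdot\MES-\delta$ for position $n$. As $\frac{2n-1}{\rho}\ge n$, we get
$$n\cdot E[X]\ \ge\ \sum_{k<n}a_k+\eta\cdot\MES-n\delta\ \ge\ n\eta\cdot\MES.$$

For the negative part, an example in~\cite{Feige26} shows that $\frac{\rho}{2+\rho}$ is optimal as $n\to\infty$, under a divisibility condition on $\rho$. The following variation is exact for all $n\ge2$ and $0<\rho\le1$.

Let $c=\lceil 1/\rho\rceil$. Let $f(s)$ be the cheapest cost of buying at least $s$ tickets, when a single ticket costs $\rho$ and a pack of $c$ tickets costs~1. The function $f$ is monotone and subadditive. Since $\rho\le1\le c\rho$, we have $f(1)=\rho$, $f(c)=1$ and $f(2c+1)=2+\rho$. The items form disjoint groups $G_1,\ldots,G_n$, where $|G_j|=2c+1$ for $j<n$, and $|G_n|=c$. All agents have the subadditive valuation
$$v(S)=\max_j f(|S\cap G_j|).$$

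A bundle of value above~1 needs at least $c+1$ items from one group, so there are at most $n-1$ disjoint such bundles. The partition into groups thus shows that $\MMS=1$. It also shows that $n\cdot\MES\ge 2n-1+(n-1)\rho$, which matches the upper bound of Lemma~\ref{lem:main}. Hence every item has value $\rho=\eta_n\cdot\MES$.

If $\eta>\eta_n$, then no item is large, and RALG hands the whole instance to ALG. A $\rho$-MMS algorithm may give $G_j$ to agent $j$ for each $j\ge2$, one item of $G_1$ to agent~1, and the rest of $G_1$ to agent~2. Agent~1 then always receives $\eta_n\cdot\MES<\eta\cdot\MES$.

\section{Discussion}

As defined, RALG needs to know the MES of every agent. Lemma~\ref{lem:main} shows that this can be avoided. Call an item large already when its value is at least $\rho\cdot\MMS$, where $\rho>0$. The ex-post argument is unchanged, and the agent in position $k$ now gets $X\ge a_k$: either $a_k\ge\rho\cdot\MMS$ and she can pick an item of value at least $a_k$, or the ex-post guarantee exceeds $a_k$. So $E[X]$ is at least both $\rho\cdot\MMS$ and $\bar a$, and
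$$\MES\ \le\ 2\cdot\MMS+\bar a\ \le\ \Big(\frac2\rho+1\Big)E[X].$$
This is again the ratio $\frac{\rho}{2+\rho}$. The quantity $\delta$ in our proof serves only to handle the higher threshold used by RALG.

By Remark~\ref{rem:exact}, better ratios for RALG require further information about ALG or about the valuations. A separate result of this kind, for one particular XOS algorithm, is stated in~\cite[Theorem~7]{Feige26}, and we have not addressed it here. It would be interesting to know whether a different blackbox transformation can beat $\frac{\rho}{2+\rho}$ for large $n$ while keeping the ex-post guarantee.

\end{document}
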